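# A short proof of the Hara–Slade local limit theorem for high-dimensional critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara and Slade proved that, in high dimensions, the two- and three-point functions of a critical percolation cluster with exactly $n$ vertices converge to those of integrated super-Brownian excursion (ISE), with relative error $O(n^{-\epsilon})$ for every $\epsilon<1/2$. We give a short proof, which also reaches $\epsilon=1/2$. Its only high-dimensional inputs are the infrared bound and the estimate $P(|\mathcal C|\ge n)\asymp n^{-1/2}$.

## 1. Introduction

Consider nearest-neighbour bond percolation on $\mathbb Z^d$ at $p=p_c$. Let $\mathcal C(v)$ be the open cluster of $v$, regarded as a graph. Cardinalities, unions and intersections of graphs refer to their vertex sets. Put

$$\hat\tau(k;n)=\sum_x e^{ik\cdot x}P\big(x\in\mathcal C(0),\ |\mathcal C(0)|=n\big),$$

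$$\hat\tau^{(3)}(k,l;n)=\sum_{x,y} e^{ik\cdot x+il\cdot y}P\big(x,y\in\mathcal C(0),\ |\mathcal C(0)|=n\big).$$

The Fourier transforms of the ISE two- and three-point functions are

$$\hat A^{(2)}(k)=\int_0^\infty te^{-t^2/2}e^{-|k|^2t/2}\,dt,\qquad 
\hat A^{(3)}(k,l)=\int_{(0,\infty)^3} te^{-t^2/2}\prod_{i=1}^3e^{-|k_i|^2t_i/2}\,dt_i .$$

In the second formula $t=t_1+t_2+t_3$ and $(k_1,k_2,k_3)=(k+l,k,l)$.

**Theorem.** *For every sufficiently large $d$ there are constants $C,D>0$ such that, uniformly for $k,l$ in bounded subsets of $\mathbb R^d$,*

$$\hat\tau\Big(\frac{k}{Dn^{1/4}};n\Big)=\frac{C}{\sqrt{8\pi n}}\,\hat A^{(2)}(k)\,\big[1+O(n^{-1/2})\big],\tag{1}$$

$$\hat\tau^{(3)}\Big(\frac{k}{Dn^{1/4}},\frac{l}{Dn^{1/4}};n\Big)=\frac{C\sqrt n}{\sqrt{8\pi}}\,\hat A^{(3)}(k,l)\,\big[1+O(n^{-1/2})\big].\tag{2}$$

*In particular, $P(|\mathcal C(0)|=n)=C(8\pi)^{-1/2}n^{-3/2}+O(n^{-2})$. The left sides of (1) and (2), divided by their values at $k=l=0$, converge to $\hat A^{(2)}(k)$ and $\hat A^{(3)}(k,l)$.*

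### Previous work

With error $O(n^{-\epsilon})$ for any $\epsilon<1/2$, this is Theorems 1.1 and 1.2 of Hara and Slade [9]. Their proof uses a double lace expansion and the diagrammatic methods of the companion paper [8].

In 2026, Chatterjee, Chinmay, Hanson and Sosoe [5] and Blanc-Renaudie and Hutchcroft [3] found the first-order asymptotics of all multi-point connection probabilities. These yield the super-Brownian scaling limit of the cluster conditioned to have *at least* $n$ vertices [3]; see also [4]. Those results go far beyond [9] in other directions, but they are not local limit theorems and give no rate. I know of no proof of the fixed-size theorem other than [9].

### What is new

The contribution is a much shorter proof, together with the endpoint $\epsilon=1/2$. There are five simplifications.

1. The expansion follows from one telescoping identity, (9), which holds directly for complex weights. This replaces the ghost-field case analysis of [9, §4].
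2. No second expansion has to be derived, as in [9, §6]. We cut one edge and apply the same proposition again.
3. All diagrams are bounded by one conditioning lemma and one recursion, (5). This replaces the diagram-by-diagram estimates of [9, §§5, 7, 8].
4. Regularity in the generating variable is built into a weighted norm. This removes the fractional derivatives and the further differentiation of [9, §8].
5. Away from its singularity, the generating function is bounded by resampling leaves. No constants have to be tracked uniformly in $d$ after Lemma 1.

The proof is still a lace expansion and, as in [9], we do not compute how large $d$ must be. The inclusion–exclusion scheme comes from [7]. The choice of the edge to cut in Section 4, and the integration of $F\,\partial_sF$ in Section 6, come from [9]. Lemma 3 uses the tree-graph argument of [1]. Section 5 is in the spirit of the pattern theorems [11, 13].

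### Inputs and notation

We use Menger's theorem, the Harris and BK inequalities [6], and two classical results for large $d$. Let $g_q(x)=P_q(0\leftrightarrow x)$ and $\varepsilon(k)=d^{-1}\sum_{j=1}^d(1-\cos (k\cdot e_j))$.

**(I1) Infrared bound** ([7]; see also [10, Theorem 1.1]). There is a constant $K$, independent of $d$, such that $p_c\le K/d$ and $0\le\hat g_q(k)\le K/\varepsilon(k)$ for all $p_c/2\le q<p_c$.

**(I2) Tail bound** ([2] with [7]; see also [10, 12]). At $p_c$, we have $P(|\mathcal C(0)|\ge n)\asymp n^{-1/2}$. In particular, all clusters are finite almost surely and $E|\mathcal C(0)|=\infty$.

Implicit constants may depend on $d$. We identify a function $f$ on $\mathbb Z^d$ with the matrix $f(x,y)=f(y-x)$. Write $\langle x\rangle=1+|x|$ and

$$g=g_{p_c},\qquad G=g^{*7},\qquad J(x)=\frac{p}{1-p}\,\mathbf 1\{|x|=1\}.$$

Since $g(0)=1$, the convolution powers $g^{*r}$ increase with $r$.

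**Lemma 1.** *For large $d$, the function $G^{*4}$ is bounded and $\|J*G^{*4}\|_\infty\le 1/8$. Moreover $g\in\ell^2$, and $0\le\hat g\le K/\varepsilon$ almost everywhere.*

*Proof.* As $q\uparrow p_c$ we have $g_q\uparrow g$. By Parseval's identity and monotone convergence,

$$\|G^{*4}\|_2^2\le K^{56}\int_{[-\pi,\pi]^d}\varepsilon(k)^{-56}\frac{dk}{(2\pi)^d}.$$

The integral is finite for $d\ge113$. It is non-increasing in $d$ by Jensen's inequality, because an average of $d+1$ numbers is the average of its $d+1$ leave-one-out averages. Since $\|J\|_2=\sqrt{2d}\,p/(1-p)\to0$ as $d\to\infty$, Cauchy–Schwarz gives the first assertion. The second follows because $g\le G^{*4}\in\ell^2$, so that $g_q\to g$ in $\ell^2$. ∎

From now on such a $d$ is fixed.

## 2. One bound for all diagrams

### Conditioning on paths

Let $\omega_1,\dots,\omega_N$ be independent critical configurations. Edges of different configurations count as different edges, and paths may have length zero. Let $\mathcal C_i(U)$ be the set of vertices connected to $U$ in $\omega_i$.

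Consider a family of nonnegative random variables $X_U$ indexed by finite nonempty sets $U\subset\mathbb Z^d$. We say it has *degree $m$ and constant $\Lambda$* if:

- $X_U$ is increasing in $U$ and in the configurations;
- $X_U$ does not depend on the edges with both ends in $U$;
- $EX_U\le\Lambda|U|^m$ for every $U$.

**Lemma 2.** *Let $\mathcal E$ be the event that there are $r$ edge-disjoint open paths, the $i$-th joining $x_i$ to $y_i$ in a prescribed configuration. Let $\ell=\sum_i\langle y_i-x_i\rangle$. If $X$ has degree $m\le6$ and constant $\Lambda$, then*

$$\ell^{\,6-m}\,E[\mathbf 1_{\mathcal E}X_U]\lesssim\Lambda\, r^6|U|^m\prod_{i=1}^rG(y_i-x_i).$$

*Proof.* Enumerate the countably many possible systems of paths. On $\mathcal E$, let $\Gamma$ be the first open one. Let $L_i$ be the number of vertices of its $i$-th path, and let $L=\sum_iL_i$. Then $L\ge\ell$.

Given that a system $\gamma$ is open, the event $\Gamma=\gamma$ is decreasing in the remaining edges. By Harris's inequality,

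$$E[X_U\mid\Gamma=\gamma]\le E[X_U\mid\gamma\text{ open}]\le E[X_{U\cup\gamma}\mid\gamma\text{ open}]=EX_{U\cup\gamma}\le\Lambda(2|U|L)^m .$$

It remains to bound $E[\mathbf 1_{\mathcal E}L^6]\le r^5\sum_iE[\mathbf 1_{\mathcal E}L_i^6]$. Now $L_i^6$ is at most $6!$ times the number of ways to choose six vertices in order along the $i$-th path, allowing repetitions. Each choice cuts that path into seven edge-disjoint paths. By the BK inequality,

$$E[\mathbf 1_{\mathcal E}L_i^6]\le 6!\,g^{*7}(y_i-x_i)\prod_{j\ne i}g(y_j-x_j)\le 6!\prod_jG(y_j-x_j).\qquad ∎$$

Our basic family depends on a parameter $h>0$. **No implicit constant will depend on $h$.** Put

$$\rho(n)=1+h^{-1/2}\min(hn,1),\qquad X^\rho_U=\rho\Big(\sum_{i=1}^N|\mathcal C_i(U)|\Big).\tag{3}$$

The function $\rho$ is increasing, subadditive and submultiplicative. By (I2),

$$E\min(h|\mathcal C(0)|,1)=\int_0^1P(|\mathcal C(0)|>t/h)\,dt\lesssim\sqrt h .\tag{4}$$

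Hence $X^\rho$ has degree $1$ and constant $O(N)$.

### Sausages and chains

Let $S$ be a finite connected subgraph of $\mathbb Z^d$, and let $v,x\in S$. The edges of $S$ whose removal separates $v$ from $x$ are called *pivotal*. Removing all of them leaves components $S_0,\dots,S_t$, ordered from $v$ to $x$. These are the *sausages* of $(S;v,x)$. Each has an entry vertex and an exit vertex, the first entry being $v$ and the last exit being $x$.

We say that $(S;v,x)$ *ends on* a set $A$ if $x\in S$ and the last sausage meets $A$. We need one fact.

**(M)** *If $a$ lies in the last sausage of $(S;v,x)$, then $S$ contains edge-disjoint paths from $x$ to $v$ and from $x$ to $a$.*

To see this, join a new vertex to $v$ and to $a$ by two new edges. No single edge separates $x$ from the new vertex, so Menger's theorem applies.

An *$N$-chain from $v$ to $x$* is a sequence $\xi=(v_1,u_1,\dots,v_N,u_N)$ with $v_1=v$, $u_N=x$, and $u_i$ adjacent to $v_{i+1}$ for $i<N$. Let $U(\xi)$ be the set of its entries, and put $J(\xi)=\prod_{i<N}J(u_i,v_{i+1})$. Let $\mathcal C_i$ be the cluster of $v_i$ in $\omega_i$. Given a deterministic finite set $\mathcal C_0$, define the event

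$$H_\xi=\big\{(\mathcal C_i;v_i,u_i)\text{ ends on }\mathcal C_{i-1}\text{ for }i=1,\dots,N\big\}.$$

**Lemma 3.** *There are even functions $\mu_N\ge0$, with $\|\mu_N\|_1\le4^{1-N}$, such that for every family $X$ of degree $m\le6$ and constant $\Lambda$,*

$$\sum_{\xi}J(\xi)\,\langle u_N-v\rangle^{6-m}\,E\big[\mathbf 1_{H_\xi}X_{U(\xi)}\big]\lesssim\Lambda N^{12}\sum_{a\in\mathcal C_0}(G^{*2}*\mu_N)(a-v).$$

*The sum is over all $N$-chains starting at $v$.*

*Proof.* On $H_\xi$, choose $a_{i-1}\in\mathcal C_{i-1}$ in the last sausage of $(\mathcal C_i;v_i,u_i)$. By (M), $\omega_i$ contains edge-disjoint open paths $v_i\to u_i\to a_{i-1}$.

For $i<N$, follow an open path of $\omega_i$ from $a_i$ until it first meets these two paths, at a vertex $t_i$. This gives four edge-disjoint paths: one from $t_i$ to $a_i$, and either

$$v_i\to t_i\to u_i\to a_{i-1}\qquad\text{or}\qquad v_i\to u_i\to t_i\to a_{i-1}.$$

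Take a union bound over the $a_i$, the $t_i$ and these alternatives. Apply Lemma 2 to each resulting event, with $r=4N-2$, $|U(\xi)|\le2N$ and $\ell\ge\langle u_N-v\rangle$.

This gives the bound $O(\Lambda N^{12})\sum_{a_0\in\mathcal C_0}\phi_N(a_0-v)$. Here $\phi_N$ is the sum, over all other vertices and alternatives, of $J(\xi)$ times one factor $G$ for each path. Separating the first level from the others shows that

$$\phi_1=G^{*2},\qquad\phi_{N+1}=2\,G*\big(G\cdot(J*G*\phi_N)\big)*G,\tag{5}$$

where the dot denotes a pointwise product. Thus $\phi_N=G^{*2}*\mu_N$, with $\mu_1=\mathbf 1_{\{0\}}$ and $\mu_{N+1}=2G\cdot(J*G^{*3}*\mu_N)$. By Lemma 1,

$$\|\mu_{N+1}\|_1=2\,(J*G^{*4}*\mu_N)(0)\le\tfrac14\|\mu_N\|_1 .\qquad ∎$$

## 3. The expansion

Give each vertex $y$ a complex weight $z_y$ with $|z_y|\le1$, and write $\mathbf z^Y=\prod_{y\in Y}z_y$. For finite sets $A$ and $B$, define

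$$w^{A,B}(S;v,x)=\mathbf z^Y\,\mathbf 1\{x\in Y,\ Y\cap B=\emptyset\}.$$

Here $Y$ is the component of $v$ in $S$ after deleting the vertices of $A$, with $Y=\emptyset$ if $v\in A$. All functions of $(S;v,x)$ are taken to be zero when $x\notin S$. Define the matrices

$$\tau^{A,B}(v,x)=E\,w^{A,B}(\mathcal C(v);v,x),\qquad \tau=\tau^{\emptyset,\emptyset},\qquad R=I+J\tau .$$

Their entries are uniformly bounded.

Fix $v$. For a directed edge $(u,u')$, let $\mathcal B(u,u')$ be the event that this edge is open and that removing it splits $\mathcal C(v)$ into two components, $S\ni v,u$ and $T\ni u'$.

**Lemma 4.** *Let $f$ be a bounded function that vanishes on graphs not containing $u$. Then*

$$E\big[\mathbf 1_{\mathcal B(u,u')}\,f(S)\,\mathbf z^T\,\mathbf 1\{x\in T,\ T\cap B=\emptyset\}\big]=J(u,u')\,E\big[f(\mathcal C(v))\,\tau^{\mathcal C(v),B}(u',x)\big].$$

*Proof.* Fix a finite connected graph $S'$ containing $v$ and $u$ but not $u'$. The events $\mathcal B(u,u')\cap\{S=S'\}$ and $\{\mathcal C(v)=S'\}$ prescribe exactly the states of the edges touching $S'$. The prescriptions differ only at $\{u,u'\}$, so the two probabilities have ratio $p/(1-p)$.

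Given the first event, $T$ is the cluster of $u'$ for percolation on $\mathbb Z^d\setminus S'$. Now sum over $S'$. Clusters containing $u'$ contribute zero to the right side. ∎

Write $w=w^{A,B}$, and mark each sausage by its entry and exit. Then

$$w(S;v,x)=w(S_0)\cdots w(S_t).$$

Indeed, $v$ is joined to $x$ off $A$ exactly when every sausage can be crossed off $A$, and in that case $Y$ is the disjoint union of the corresponding sets for the sausages. Also, $w(S_i)=\mathbf z^{S_i}$ if $S_i$ misses $A\cup B$. Define the *defect*

$$\Delta^{A,B}(S;v,x)=w(S_0)\cdots w(S_{t-1})\,\big(\mathbf z^{S_t}-w(S_t)\big).$$

It has the following property.

**(P)** *The defect is a difference of two terms, each equal to $0$ or to $\mathbf z^Y$ for some $Y\subset S$. It vanishes identically unless $(S;v,x)$ ends on $A\cup B$.*

For an $N$-chain, put $\mathcal C_0=A\cup B$ and

$$\Delta_1=\Delta^{A,B}(\mathcal C_1;v_1,u_1),\qquad\Delta_i=\Delta^{\mathcal C_{i-1},\emptyset}(\mathcal C_i;v_i,u_i)\quad(i\ge2).$$

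Summing over $N$-chains from $v$ to $x$, define

$$\pi^{A,B}(v,x)=\sum_{N\ge1}(-1)^{N-1}\sum_{\xi:v\to x}J(\xi)\,E[\Delta_1\cdots\Delta_N].\tag{6}$$

When all $z_y$ equal $z$, this is a power series in $z$. We measure such series in the submultiplicative norm

$$\Big\|\sum_nf_nz^n\Big\|=\sum_n|f_n|\,\rho(n).$$

**Proposition 5.** *The series (6) converges absolutely, even after summation over $x$, and*

$$\tau-\tau^{A,B}=\pi^{A,B}R.\tag{7}$$

*There is a function $\phi=G^{*2}*\mu$, with $0\le\mu\in\ell^1$ independent of $A,B$ and $h$, such that*

$$\sum_x\langle x-v\rangle^4\,\|\pi^{A,B}(v,x)\|\le\sum_{a\in A\cup B}\phi(a-v).\tag{8}$$

*Proof.* By (P),

$$|\Delta_1\cdots\Delta_N|\le2^N\mathbf 1_{H_\xi},\qquad\|\Delta_1\cdots\Delta_N\|\le2^N\mathbf 1_{H_\xi}X^\rho_{U(\xi)} .$$

Lemma 3 therefore gives absolute convergence. It also gives (8), with $\mu$ a constant multiple of $\sum_N2^NN^{13}\mu_N$.

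To prove (7), telescope:

$$\mathbf z^S-w(S;v,x)=\sum_{i=0}^t w(S_0)\cdots w(S_{i-1})\,\big(\mathbf z^{S_i}-w(S_i)\big)\,\mathbf z^{S_{i+1}}\cdots\mathbf z^{S_t}.\tag{9}$$

The last term is $\Delta^{A,B}(S;v,x)$. Each other term corresponds to a pivotal edge $(u,u')$. It is the defect of the part before that edge, multiplied by $\mathbf z^T$, where $T$ is the part after it.

Take $S=\mathcal C(v)$, take expectations, and apply Lemma 4. This gives

$$(\tau-\tau^{A,B})(v,x)=\sum_uE\Big[\Delta^{A,B}(\mathcal C(v);v,u)\,\big(I+J\tau^{\mathcal C(v),\emptyset}\big)(u,x)\Big].$$

Write $I+J\tau^{\mathcal C(v),\emptyset}=R-J(\tau-\tau^{\mathcal C(v),\emptyset})$ and iterate, using a new configuration each time. After $N$ steps we obtain the first $N$ terms of $\pi^{A,B}R$. The remainder is at most a constant times $2^N\sum_\xi J(\xi)P(H_\xi)$, which tends to zero by Lemma 3. ∎

Put $\pi(v,x)=\pi^{\{v\},\emptyset}(v,x)$. Since $\tau^{\{v\},\emptyset}(v,x)=0$, a special case of (7) is

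$$\tau=\pi R.\tag{10}$$

When all $z_y$ equal $z$, these matrices are translation invariant. Define $F_z(k)=1-\hat J(k)\hat\pi_z(k)$. By (8), it is continuous on $|z|\le1$. For $|z|<1$ the function $\tau(0,\cdot)$ is summable, and (10) gives

$$1/F_z(k)=\hat R_z(k)=1+\hat J(k)\hat\tau_z(k).\tag{11}$$

## 4. The three-point function factorises

For $|z|<1$, let $\hat\tau^{(3)}_z(k,l)=\sum_n\hat\tau^{(3)}(k,l;n)z^n$.

**Proposition 6.** *There are power series $\psi(x,y)=\psi(-x,-y)$ in $z$, with real coefficients, such that*

$$\hat\tau^{(3)}_z(k,l)=\frac{\hat\psi_z(k,l)}{F_z(k+l)\,F_z(k)\,F_z(l)}\qquad(|z|<1),\tag{12}$$

$$\sum_{x,y}\big(\langle x\rangle^2+\langle y\rangle^2\big)\,\|\psi(x,y)\|\lesssim1.\tag{13}$$

*Proof.* The operator $\nabla_y=z_y\,\partial/\partial z_y$ multiplies $\mathbf z^Y$ by $\mathbf 1\{y\in Y\}$. Thus

$$\nabla_y\tau(v,x)=E\big[\mathbf z^{\mathcal C(v)}\mathbf 1\{x,y\in\mathcal C(v)\}\big]$$

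is the three-point function. We will apply $\nabla_y$ to (10), so we first compute $\nabla_y\pi(0,x)$. Here $\mathcal C_0=\{0\}$. By (P) and Lemma 3, we may differentiate (6) term by term. The product rule then produces the terms $(\nabla_y\Delta_j)\prod_{i\ne j}\Delta_i$.

**Step 1: cut off the branch containing $y$.** Fix $\xi$ and $j$, and freeze all configurations except $\omega_j$. With $\mathcal C_{N+1}=\emptyset$, put

$$B_j=\mathcal C_{j-1}\cup\mathcal C_{j+1}\cup\{v_j,u_j\},$$

$$\Theta_{j,b}(\mathcal C_j)=\mathbf 1\{(\mathcal C_j;v_j,b)\text{ ends on }B_j\}\,(\nabla_b\Delta_j)\prod_{i\ne j}\Delta_i .$$

Use the notation of Lemma 4 for the cluster $\mathcal C_j$. We claim that

$$(\nabla_y\Delta_j)\prod_{i\ne j}\Delta_i=\Theta_{j,y}(\mathcal C_j)+\sum_{(b,b')}\mathbf 1_{\mathcal B(b,b')}\,\Theta_{j,b}(S)\,\mathbf z^T\,\mathbf 1\{y\in T,\ T\cap B_j=\emptyset\}.\tag{14}$$

Both sides vanish unless $u_j,y\in\mathcal C_j$. An edge $(b,b')$ can contribute only if it is pivotal for $(\mathcal C_j;v_j,y)$, the sausage just before it meets $B_j$, and no later sausage does. If $(\mathcal C_j;v_j,y)$ ends on $B_j$, there is no such edge and (14) holds.

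Otherwise there is exactly one such edge, because the first sausage contains $v_j\in B_j$. For this edge:

- The branch $T$ misses $\mathcal C_{j+1}$. So replacing $\mathcal C_j$ by $S$ changes no $\Delta_i$ with $i\ne j$.
- The branch $T$ misses $\mathcal C_{j-1}\cup\{v_j,u_j\}$. So $(\mathcal C_j;v_j,u_j)$ and $(S;v_j,u_j)$ have the same pivotal edges, and $T$ hangs from $b$ in the sausage containing $b$, with none of its vertices deleted. Hence $\Delta_j(\mathcal C_j)$ is obtained from $\Delta_j(S)$ by substituting $z_b\mathbf z^T$ for $z_b$.

It follows that $\nabla_y\Delta_j(\mathcal C_j)=\mathbf z^T\nabla_b\Delta_j(S)$, which proves (14).

By Lemma 4, the expectation of (14) is

$$\sum_bE\big[\Theta_{j,b}(\mathcal C_j)\,(I+J\tau^{\mathcal C_j,B_j})(b,y)\big].$$

By (7), $I+J\tau^{A,B}=(I-J\pi^{A,B})R$. Now set all weights equal to $z$. Subject to the absolute convergence proved in Step 2, we obtain

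$$\nabla_y\pi(0,x)=\sum_{y'}\psi(x,y')R(y',y),\tag{15}$$

where

$$\psi(x,y)=\sum_{N\ge1}(-1)^{N-1}\sum_{\xi:0\to x}J(\xi)\sum_{j=1}^N\sum_bE\big[\Theta_{j,b}(\mathcal C_j)\,(I-J\pi^{\mathcal C_j,B_j})(b,y)\big].$$

**Step 2: bound $\psi$.** Let $\mathcal K_U(b)$ be the event that, for some $s,s'\in U$, $a\in\mathbb Z^d$ and $i,j\in\{1,\dots,N\}$, there are three edge-disjoint open paths

$$b\to s\ \text{ in }\omega_j,\qquad b\to a\ \text{ in }\omega_j,\qquad a\to s'\ \text{ in }\omega_i .$$

This event is increasing in $U$ and in the configurations. It does not depend on edges with both ends in $U$, because the routes $b\to s$ and $b\to a\to s'$ can be stopped at their first visits to $U$.

With $\Phi=\mathbf 1_{\{0\}}+J*\phi$, define

$$Y_U^b=X^\rho_U\sum_{i=1}^N\sum_{c\in\mathcal C_i(U)}\Phi(c-b),\qquad Z_U=\sum_b\mathbf 1_{\mathcal K_U(b)}\,Y^b_U .$$

Both families are increasing and do not depend on edges with both ends in $U$. Lemma 2, applied to $X^\rho$ with one path, gives

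$$EY^b_U\lesssim N^2|U|\sum_{s\in U}(G*\Phi)(b-s)\lesssim N^2|U|^2,$$

since $G*\Phi=G+J*G^{*3}*\mu$ is bounded. Lemma 2, applied to $Y^b$ with three paths, then gives

$$EZ_U\lesssim N^4|U|^2\sum_{s,s'\in U}G^{*3}(s'-s)\lesssim N^4|U|^4 .$$

So $Z$ has degree $4$ and constant $O(N^4)$.

Now take $U=U(\xi)$. If $(\mathcal C_j;v_j,b)$ ends on $B_j$, then $\mathcal K_U(b)$ occurs by (M). Indeed, each $a\in B_j$ either lies in $U$ or is joined to $U$ in $\omega_{j-1}$ or $\omega_{j+1}$. Together with (P), this gives

$$\|\Theta_{j,b}(\mathcal C_j)\|\le2^N\,\mathbf 1_{H_\xi}\,\mathbf 1_{\mathcal K_U(b)}\,X^\rho_U .$$

For $b\in\mathcal C_j$, (8) gives

$$\sum_y\|(I-J\pi^{\mathcal C_j,B_j})(b,y)\|\le\sum_{c\in\mathcal C_j\cup B_j}\Phi(c-b)\le\sum_{i=1}^N\sum_{c\in\mathcal C_i(U)}\Phi(c-b).$$

Multiply these two bounds and apply Lemma 3 to $Z$:

$$\sum_{x,y}\langle x\rangle^2\|\psi(x,y)\|\le\sum_NN2^N\sum_\xi J(\xi)\langle u_N\rangle^2E\big[\mathbf 1_{H_\xi}Z_{U(\xi)}\big]\lesssim\sum_NN^{17}2^{-N}<\infty.\tag{16}$$

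**Step 3: take Fourier transforms.** Differentiating (10) gives

$$\nabla_y\tau=(\nabla_y\pi)R+\pi J\,\nabla_y\tau .$$

Set all weights equal to $z$, with $|z|<1$, and take the $(0,x)$ entry. Multiply by $e^{ik\cdot x+il\cdot y}$ and sum over $x$ and $y$. By (15),

$$\hat\tau_z^{(3)}(k,l)=\hat\psi_z(k,l)\hat R_z(k)\hat R_z(l)+\hat\pi_z(k+l)\hat J(k+l)\,\hat\tau^{(3)}_z(k,l).$$

With (11), this is (12).

Finally, (12) shows that $\hat\psi_z(k,l)$ is unchanged under $(k,l)\mapsto(l,k)$ and under $(k,l)\mapsto(-k,-l)$. Hence $\psi(x,y)=\psi(y,x)=\psi(-x,-y)$, and (13) follows from (16). ∎

## 5. Away from the singularity

**Lemma 7.** *For every $\delta>0$, the function $\hat\tau^{(3)}_z(k,l)$ is bounded uniformly in $k,l$ and in $|z|<1$ with $|1-z|\ge\delta$.*

*Proof.* Call a vertex even or odd according to the parity of its coordinate sum. Every edge has exactly one odd end, so the sets of edges at different odd vertices are independent.

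Call an odd vertex *loose* if at most one of its edges is open. Let $\mathcal F$ record which odd vertices are loose, and the states of all edges at the other odd vertices.

A loose vertex cannot be interior to an open path. So $\mathcal F$ determines which non-loose vertices belong to $\mathcal C(0)$, including the even ones. It therefore determines the set $\mathcal T$ of odd neighbours of the even vertices of $\mathcal C(0)$, and the number $\nu$ of loose vertices in $\mathcal T$.

Given $\mathcal F$, these $\nu$ vertices join the cluster independently. One that has $j\in\{1,\dots,2d\}$ neighbours in the cluster joins with probability

$$q_j=\frac{jp}{1-p+2dp}\in(0,1).$$

By compactness, there is $\lambda\in(0,1)$ such that $|1-q_j+q_jz|\le\lambda$ for all $j$ and all $z$ under consideration. Requiring $x,y\in\mathcal C(0)$ constrains at most two of the $\nu$ choices. Hence

$$\big|E\big[z^{|\mathcal C(0)|}\mathbf 1\{x,y\in\mathcal C(0)\}\mid\mathcal F\big]\big|\le\lambda^{\nu-2}.$$

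The left side vanishes unless $x$ and $y$ lie within distance one of $\mathcal T$. Therefore

$$|\hat\tau^{(3)}_z(k,l)|\le(2d+1)^2\,E\big[|\mathcal T|^2\lambda^{\nu-2}\big].$$

Explore the cluster by repeatedly revealing all edges at an unexamined odd neighbour of an even vertex already known to be in the cluster. This examines exactly the vertices of $\mathcal T$. Given the past, each is loose with the same probability $\alpha>0$. Thus

$$E\big[\lambda^\nu\mathbf 1\{|\mathcal T|\ge t\}\big]\le(1-\alpha+\alpha\lambda)^t,$$

and so $E[|\mathcal T|^2\lambda^\nu]<\infty$. ∎

## 6. Proof of the Theorem

Put $z=e^{-s}$ with $\operatorname{Re}s>0$. Write $F(s,k)=F_z(k)$ and $\Psi(s,k,l)=\hat\psi_z(k,l)$. Both extend continuously to $s=0$. Let $V=\Psi(0,0,0)$, which is real.

### The numerator

We have $|1-e^{-ns}|\le2\min(n|s|,1)$ and $|ne^{-ns}|\le\min(n,1/\operatorname{Re}s)$. Apply (13), first with $h=|s|$ and then with $h=\operatorname{Re}s$. Since $\psi$ is even, we obtain

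$$\Psi=V+O\big(|s|^{1/2}+|k|^2+|l|^2\big),\qquad\partial_s\Psi=O\big((\operatorname{Re}s)^{-1/2}\big).\tag{17}$$

### The denominator

By definition, $\hat\tau^{(3)}(k,0;n)=n\hat\tau(k;n)$. Hence $\partial_s\hat\tau_z(k)=-\hat\tau^{(3)}_z(k,0)$. Differentiating (11) and using (12) gives

$$\partial_sF(s,k)=\frac{\hat J(k)\,\Psi(s,k,0)}{F(s,0)}.\tag{18}$$

For real $s\downarrow0$, the quantity

$$1/F(s,0)=1+\hat J(0)\,E\big[|\mathcal C(0)|e^{-s|\mathcal C(0)|}\big]$$

tends to infinity by (I2), and is $O(s^{-1/2})$ by (4). So $F(0,0)=0$, and $F(s,0)\gtrsim\sqrt s$ for small real $s>0$.

Integrating (18) at $k=0$ along the segment from $0$ to $s$ gives

$$F(s,0)^2=2\hat J(0)Vs+O(|s|^{3/2}).$$

The lower bound on the real axis forces $V>0$. Put $c_2=(2\hat J(0)V)^{1/2}$. By continuity, and positivity on the real axis,

$$F(s,0)=c_2\sqrt s\,\big(1+O(|s|^{1/2})\big)\tag{19}$$

for small $s$ in the right half-plane, with the principal square root.

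At $s=0$, the fourth-moment bound (8) and lattice symmetry give $F(0,k)=c_1|k|^2+O(|k|^4)$ for a real constant $c_1$. At $z=1$ we have $\tau=g\in\ell^2$ and $\pi\in\ell^1$, so (10) gives

$$F(0,k)\big(1+\hat J(k)\hat g(k)\big)=1\quad\text{for almost every }k.$$

By Lemma 1, $F(0,k)\gtrsim|k|^2$ for small $k$. Hence $c_1>0$.

Let $F^0(s,k)=c_1|k|^2+c_2\sqrt s$. Since $|\arg\sqrt s|\le\pi/4$, we have $|F^0|\asymp|k|^2+|s|^{1/2}$. Insert (17) and (19) into (18), and then integrate from $0$ to $s$. For small $s$ and $k$, this yields

$$\partial_s(F-F^0)=O\big(1+|k|^2|s|^{-1/2}\big),\qquad F-F^0=O\big(|s|+|k|^4\big).\tag{20}$$

### Extracting the coefficient

Define

$$D^2=2^{3/2}c_1/c_2,\qquad C=2^{5/2}V/c_2^3 .$$

Let $k,l$ range over a bounded set, on which constants may now depend. Put $\kappa_i=k_i/(Dn^{1/4})$, where $(k_1,k_2,k_3)=(k+l,k,l)$. On the line $s=1/n+i\theta$, Cauchy's formula reads

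$$\hat\tau^{(3)}(\kappa_2,\kappa_3;n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ns}\,\hat\tau^{(3)}_{e^{-s}}(\kappa_2,\kappa_3)\,d\theta .$$

Write $\hat\tau^{(3)}_{e^{-s}}(\kappa_2,\kappa_3)=M(s)+Q(s)$, with main term

$$M(s)=\frac{V}{\prod_{i=1}^3F^0(s,\kappa_i)}=\frac C2\,n^{3/2}\prod_{i=1}^3\frac1{|k_i|^2/2+\sqrt{2ns}} .$$

We have $M=O(|s|^{-3/2})$ and $M'=O(|s|^{-5/2})$. Since $|s|\ge1/n$, we also have $|\kappa_i|^2=O(|s|^{1/2})$.

Fix a small $\delta>0$, and let $n$ be large and $|\theta|\le\delta$. By (17) and (20), each of the four ratios $\Psi/V$ and $F^0(s,\kappa_i)/F(s,\kappa_i)$ equals $1+O(|s|^{1/2})$ and has $s$-derivative $O(\sqrt n)$. By (12), their product is $1+Q/M$. Therefore

$$Q=O(|s|^{-1}),\qquad Q'=O\big(\sqrt n\,|s|^{-3/2}\big).$$

One integration by parts gives

$$\Big|\int_{-\delta}^{\delta}e^{ns}Q(s)\,d\theta\Big|\lesssim\frac1n+\frac1{\sqrt n}\int_{\mathbb R}|s|^{-3/2}\,d\theta\lesssim1 .$$

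By Lemma 7, the range $\delta\le|\theta|\le\pi$ contributes $O(1)$ to Cauchy's formula. The integral of $e^{ns}M(s)$ over $|\theta|\ge\delta$ is also $O(1)$. Substituting $\sigma=ns$, we conclude that

$$\hat\tau^{(3)}(\kappa_2,\kappa_3;n)=\frac{C\sqrt n}{2}\cdot\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^\sigma\prod_{j=1}^3\frac{1}{|k_j|^2/2+\sqrt{2\sigma}}\;d\sigma+O(1).\tag{21}$$

Write the $j$-th factor as $\int_0^\infty e^{-t_j(|k_j|^2/2+\sqrt{2\sigma})}\,dt_j$. Fubini's theorem applies because $\operatorname{Re}\sqrt{2\sigma}\ge|\sigma|^{1/2}$.

The function $e^{-t\sqrt{2\sigma}}$ is the Laplace transform of the Brownian hitting-time density $u\mapsto t(2\pi u^3)^{-1/2}e^{-t^2/(2u)}$. Inverting at $u=1$ gives

$$\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\sigma}e^{-t\sqrt{2\sigma}}\,d\sigma=\frac{te^{-t^2/2}}{\sqrt{2\pi}} .$$

With $t=t_1+t_2+t_3$, the right side of (21) thus equals

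$$\frac{C\sqrt n}{\sqrt{8\pi}}\,\hat A^{(3)}(k,l)+O(1).$$

Since $\hat A^{(3)}$ is continuous and positive, this proves (2).

Finally, set $l=0$ and $u=t_1+t_2$. Then

$$\hat A^{(3)}(k,0)=\int_0^\infty ue^{-|k|^2u/2}\int_u^\infty te^{-t^2/2}\,dt\,du=\hat A^{(2)}(k).$$

As $\hat\tau^{(3)}(k,0;n)=n\hat\tau(k;n)$, dividing (2) by $n$ proves (1). The remaining assertions follow from $\hat\tau(0;n)=nP(|\mathcal C(0)|=n)$ and $\hat A^{(2)}(0)=1$. ∎

**Remark.** The same estimates give the generating-function bound of [9, Theorem 1.3] in a stronger form. For small $k$ and all $|z|<1$,

$$\frac{d}{dz}\Big(\hat\tau_z(k)-\frac{C}{D^2|k|^2+2^{3/2}\sqrt{1-z}}\Big)=O\big(|1-z|^{-1}\big).$$

To see this, note that $\frac d{dz}\hat\tau_z(k)=z^{-1}\hat\tau_z^{(3)}(k,0)$, and put $\eta=|k|^2+|s|^{1/2}$. Near $z=1$, by (12), (17) and (20), the derivative of each of the two terms equals

$$\frac{V\,(1+O(\eta))}{F^0(s,k)^2F^0(s,0)}.$$

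Their difference is therefore $O(\eta^{-1}|s|^{-1/2})=O(|1-z|^{-1})$. Away from $z=1$ both derivatives are bounded: trivially for $|z|\le1/2$, and by Lemma 7 otherwise.
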